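# Instanton-noninstanton transition in nearly integrable quantum maps: An uncertainty principle approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instanton-noninstanton (I-NI) transition, so far known from numerical computations, is proved for quantum maps whose potential is an analytic well enclosed by a long barrier. At any fixed kick strength $\epsilon$ and for all small $\hbar$, every state in the well leaks with probability at least $e^{-A/\hbar}$. The constant $A$ does not depend on the barrier length and grows more slowly than any power of $1/\epsilon$. For long barriers the instanton law therefore fails at exponential order, and no renormalization can quench the transition matrix elements below this floor. For wells with simple poles, at fixed $\hbar/\sqrt\epsilon$, we also obtain the tunneling tail as the sum of an instanton term and an explicit plateau, which locates the transition.

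---

A one-dimensional system tunnels at a rate fixed by a single imaginary-time orbit, the instanton. Nonintegrable systems obey no comparable law, and several mechanisms have been proposed in its place. In the energy domain, these include chaos-assisted, resonance-assisted and direct regular-to-chaotic tunneling [1–3]. In the time domain, complex orbits attached to stable and unstable manifolds play the leading part [4,5].

Shudo, Hanada, Okushima and Ikeda [6] examined the nearly integrable Hénon and standard maps. States near the barrier top follow the instanton law, whereas deeper states lie on a much higher plateau. They reproduced this I-NI transition by perturbation theory about a Baker-Campbell-Hausdorff Hamiltonian of order $M$. As $M$ grows, the transition matrix elements are quenched until they settle at a limiting height, and the tail is then carried by real flows outside the separatrix. Later work related the plateau to the absorption of quanta of the driving and distinguished it from resonance spikes [7–9]. This evidence is numerical, and a recent review [10] describes the persistence of the effect at smaller $\hbar$ as an expectation.

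A proof requires a *lower* bound on an exponentially small amplitude, whose many contributions might cancel. Such bounds exist for time-independent scattering [11]. For periodic driving, rigorous results include resonances at weak coupling [12] and the complete ionization of point-interaction models [13]. We know of no lower bound of semiclassical order for states trapped in a regular island of a smooth quantum map.

In the present paper we prove such a bound by means of an uncertainty principle for a single kick. It holds for every state, so cancellations need not be examined. We then derive the transition itself, with exact constants, in a second limit. The results cover an infinite-dimensional class of potentials, but not the Hénon and standard maps themselves.

We consider the quantum map on $L^2(\mathbb R)$
$$
U=FK,\qquad F=e^{-iP^2/2\hbar},\qquad K=e^{-i\epsilon V(Q)/\hbar},\qquad 0<\epsilon\le1 . \tag{1}
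$$
The symmetric form $K^{1/2}FK^{1/2}$ is conjugate to (1) by a position-dependent phase, so everything below applies to it as well. With $\kappa=\hbar/\sqrt\epsilon$, the instanton law assigns to a state of energy $E$ the probability $e^{-2S(E)/\kappa}$. Here $S(E)=\int\sqrt{2(V-E)}\,dq$ is taken across the barrier.

The potential is $V=W+B$, with a well $W$ and a barrier $B$ of length $L$, both real on the real axis. For some constants $\alpha,R,D>0$ we assume:

**(W)** $W$ is nonconstant and meromorphic in $\mathbb C$, with no real poles. In the sectors $|\mathrm{Re}\,z|\ge R$, $|\mathrm{Im}\,z|\le\alpha|\mathrm{Re}\,z|$, it is holomorphic and $|W'(z)|\le D|z|^{-2}$.

**(B)** $B$ is holomorphic and $|B'(z)|\le D/L$ in the rectangle $|\mathrm{Re}\,z|\le2L$, $|\mathrm{Im}\,z|\le L/2$. Elsewhere on the real axis it is any measurable function.

Examples of wells are $-1/\cosh^2q$, $-1/(1+q^2)$ and the Gaussian $-e^{-q^2}$, which models kicked cold atoms [14]. Condition (B) involves only a compact set. By Runge's theorem the class therefore contains polynomials and trigonometric polynomials $V$, that is, generalized Hénon and standard maps on the line. Since $V''$ is bounded on $[-L,L]$ uniformly in $L$, the map is nearly integrable across both well and barrier when $\epsilon$ is small.

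**Theorem 1.** *Assume (W). There are constants $A$ and $L_0$, depending only on $W$, $\alpha$, $R$, $D$ and $\epsilon$, with the following property. Let $L\ge L_0$, let $B$ satisfy (B), and let $\hbar$ be sufficiently small, depending on $V$, $L$ and $\epsilon$. Then every normalized $\psi$ having probability at least $e^{-1/\hbar}$ in $|Q|<1$ satisfies*
$$
\max_{|t|\le L}\ \big\|\mathbf 1_{|Q|>L}\,U^t\psi\big\|^2\ \ge\ e^{-A/\hbar}. \tag{2}
$$
*If $W$ has a pole, one can take $A=C\log^2(e/\epsilon)$. If $W$ is entire, one can take $A=C_\delta\,\epsilon^{-\delta}$ for any $\delta>0$. In both cases $L_0=O(\sqrt A)$.*

For $|\lambda|=1$ we have $\|U^t\psi-\lambda^t\psi\|\le|t|\,\|(U-\lambda)\psi\|$. Hence (2) gives the stationary inequality
$$
\big\|\mathbf 1_{|Q|>L}\psi\big\|+L\,\|(U-\lambda)\psi\|\ \ge\ e^{-A/2\hbar}. \tag{3}
$$
This has two consequences for states with the stated weight in the well.

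First, the quenching found in [6] must stop. Let $U_M$ be *any* unitary approximation to $U$, and let $u$ be a normalized eigenvector of $U_M$ whose tail $\|\mathbf 1_{|Q|>L}u\|$ is below $\frac12e^{-A/2\hbar}$. Then
$$
\|(U-U_M)u\|\ge \frac{e^{-A/2\hbar}}{2L}. \tag{4}
$$
This holds at every order $M$, even if $M$ grows with $1/\hbar$.

Second, decay rates have a floor. Suppose that $\mathbf 1_{|Q|\le L}U\psi=\lambda\psi$ with $\lambda\ne0$, and put $\Gamma=1-|\lambda|^2$. Then $\|(U-\lambda/|\lambda|)\psi\|\le2\sqrt\Gamma$, so that
$$
\Gamma\ge \frac{e^{-A/\hbar}}{4L^2}. \tag{5}
$$
If $S(E)>A/(2\sqrt\epsilon)$, this exceeds the instanton prediction by a factor exponentially large in $1/\hbar$. For example, $V=-e^{-q^2}-2q^2/L^2$ has $S(E)=\frac\pi4|E|L+o(L)$ for $-1<E<0$. The instanton law fails there once $L$ exceeds a constant times $A/(\sqrt\epsilon\,|E|)$, however small $\epsilon$ is. It fails for all small $\hbar$, not just at resonant values.

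Theorem 1 bounds the noninstanton contribution from below. To exhibit both sides of the transition, we take a flat barrier, $B=0$, fix $\kappa$, and let $\epsilon\to0$. With $w=W/\kappa^2$ and the wave number $\xi=P/\hbar$, the map becomes $U=e^{-i\hbar\xi^2/2}e^{-i\hbar w}$, and $\hbar\to0$.

For this result we assume that $w$ is holomorphic in a strip $|\mathrm{Im}\,z|\le d'$ apart from simple poles at $\pm id$, where $d<d'$. We also assume that it decays uniformly in the strip faster than every exponential. An example, which also satisfies (W), is $W=-e^{-q^2}/(1+q^2)$.

Let $c$ be the residue of $w$ at $-id$. Let $u_n$ be a normalized bound state of $-\frac12\partial_q^2+w$, with eigenvalue $-\gamma_n^2/2$ and instanton tail $u_n\sim a_ne^{-\gamma_nq}$, $a_n\neq0$. It extends continuously to $|\mathrm{Im}\,z|\le d$.

**Theorem 2.** *As $\hbar\to0$, $U$ has an outgoing (Gamow) eigenfunction $\psi_n$ that tends locally uniformly to $u_n$, with eigenvalue $e^{-i\hbar\mathcal E}$ and $\mathcal E\to-\gamma_n^2/2$. Put $\gamma=\sqrt{-2\mathcal E}$ and $\xi_1=\sqrt{2\mathcal E+4\pi/\hbar}$. For each fixed $x>0$, uniformly in $1\le q\le x/\sqrt\hbar$,*
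$$
\psi_n(q)=\big(a_n+o(1)\big)e^{-\gamma q}-\big(2\pi c\,u_n(-id)+o(1)\big)\frac{e^{-d\xi_1}}{\xi_1}\,e^{i\xi_1q}+O\big(e^{-(\gamma_n+1)q}\big). \tag{6}
$$

Observe the tail at $L=x/\sqrt\hbar$. If $u_n(-id)\ne0$ and $\gamma_nx\ne d\sqrt{4\pi}$, then (6) gives
$$
\lim_{\hbar\to0}\sqrt\hbar\,\log|\psi_n(L)|^2=-2\min\big(\gamma_nx,\ d\sqrt{4\pi}\big). \tag{7}
$$
Highly excited states thus obey the instanton law. All deeper states share one exponent, so they form a plateau. In terms of the energies $E_n=-\kappa^2\gamma_n^2/2$, the transition occurs at
$$
E_{\rm c}=-\frac{2\pi\hbar}{\epsilon}\Big(\frac dL\Big)^2, \tag{8}
$$
where $2\pi\hbar/\epsilon$ is the quantum of the driving. The factor $e^{-d\xi_1}$ agrees with Landau's rule that the nearest complex singularity controls a small matrix element [15].

We now turn to the proof of Theorem 1. If a state did not leak, it could contain no fast components near the well, either just before or just after a kick (Lemma 1). But a function and its kicked image cannot both be confined to slow momenta (Lemma 2).

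Let $G=e^{-Q^2/2\hbar}$, and let $\Pi_v$ project onto $|P|>v$. We write $X\lesssim Y$ when $X\le CY$ with $C$ independent of $\hbar$ and of the state. The first lemma uses exponential weights, in the manner of [16,17].

**Lemma 1.** *Put $\theta=\min(\alpha/8,1/68)$. Let $v\ge\max(3,4R,\sqrt{58D/\theta})$, $L\ge v$ and $N=\lceil2L/v\rceil$. Let $u$ be normalized and $\chi_t=U^{t-1}Fu$. If $\|\mathbf 1_{|Q|>L}\chi_t\|\le e^{-\theta v^2/2\hbar}$ for $1\le t\le N$, then*
$$
\|\Pi_vGu\|\lesssim e^{-\theta v^2/4\hbar}.
$$

*Proof.* By reflection, it suffices to bound $\langle y|Gu\rangle=\langle FGy|\chi_1\rangle$ for normalized $y$ with momenta $P>v$. The packet $FGy$ has already left the well, so we propagate it with kicks from which the well has been removed.

Put $b=\theta v$. For $1\le t<N$, consider the rectangle $tv/4\le\mathrm{Re}\,z\le2L$, $|\mathrm{Im}\,z|\le2b$. By (W) and (B), $V$ is holomorphic there and $\epsilon|\mathrm{Im}\,V|\le2bD\,(16/(tv)^2+1/L)$. Define
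$$
\sigma_t=2bD\Big(\frac{16}{t^2v^2}+\frac1L\Big)+\frac{9b^2}{t^2},\qquad \Sigma_t=\sum_{s<t}\sigma_s .
$$
Since $N-1<2L/v$, we have $\Sigma_N\le58\theta D+15b^2\le16b^2$, whatever the value of $L$.

Integrating counterclockwise along the two horizontal sides of the rectangle, set
$$
k_t(q)=\frac1{2\pi i}\int K(z)\,e^{-(z-q)^2/(t^2\hbar)}\,\frac{dz}{z-q}.
$$
This function is holomorphic in the whole strip $|\mathrm{Im}\,q|\le b$, where $|k_t|\lesssim e^{\sigma_t/\hbar}$. For real $q\in[tv/2,L]$, Cauchy's formula expresses $K(q)-k_t(q)$ as the same integral along the vertical sides. On those sides $|\mathrm{Re}(z-q)|\ge tv/4$, so
$$
|K(q)-k_t(q)|\lesssim e^{(\sigma_t-v^2/16)/\hbar}\qquad(tv/2\le q\le L). \tag{9}
$$

Let $\varphi_1=FGy$ and $\varphi_{t+1}=Fk_t\varphi_t$, so that $\|\varphi_t\|\lesssim e^{\Sigma_t/\hbar}$. The weights $\Theta(a,a')=e^{-(aQ+a'P)/\hbar}$ obey
$$
\Theta(a,a')F=F\,\Theta(a,a'+a),\qquad \Theta(a,a')\,k_t(Q)=k_t(Q+ia')\,\Theta(a,a'), \tag{10}
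$$
the second for $0\le a'\le b$. Applying (10) repeatedly with $a=b/t$ gives $\|e^{-aQ/\hbar}\varphi_t\|\lesssim e^{\Sigma_t/\hbar}\|\Theta(a,b)Gy\|$. Moreover,
$$
\|\Theta(a,b)Gy\|=\big\|e^{-aQ/\hbar}\,e^{-(Q+ib)^2/2\hbar}\,e^{-bP/\hbar}y\big\|\le e^{(b^2-bv)/\hbar}.
$$
Therefore, for $1\le t\le N$,
$$
\|\mathbf 1_{Q<tv/2}\,\varphi_t\|\lesssim e^{(\Sigma_t+b^2-bv/2)/\hbar}. \tag{11}
$$

Unitarity of $F$ and $K$ gives
$$
\langle\varphi_1|\chi_1\rangle=\langle\varphi_N|\chi_N\rangle+\sum_{t=1}^{N-1}\big\langle(K-k_t)\varphi_t\,\big|\,K\chi_t\big\rangle .
$$
Split each term of the sum over $Q<tv/2$, $tv/2\le Q\le L$ and $Q>L$. Split the first term at $Q=L\le Nv/2$. On the three regions use (11), (9) and the hypothesis, respectively. The resulting exponents, multiplied by $\hbar$, are at most
$$
17b^2-\tfrac12bv,\qquad 16b^2-\tfrac1{16}v^2,\qquad 16b^2-\tfrac12bv .
$$
Since $\theta\le1/68$, each is at most $-bv/4=-\theta v^2/4$. ∎

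The second lemma is the uncertainty principle. Its proof adapts the classical estimates of Cartan and Nevanlinna for the minimum modulus and the logarithmic derivative of an entire function [18].

**Lemma 2.** *There is an absolute constant $C_0\ge2$ with the following property. Let $v,\rho\ge1$. Let $V$ be real on $\mathbb R$ and meromorphic near the disc $|z|\le4\rho$. Suppose it has no poles on the real axis, nor on an annulus $r\le|z-z_0|\le2r$ contained in $|z|\le\rho$, and that*
$$
\epsilon\oint_{|z-z_0|=s}|V'(z)|\,|dz|>C_0\,v\rho\qquad(r\le s\le2r). \tag{12}
$$
*Then, for small $\hbar$, every $f$ with $\|f\|\le1$ and $\|\mathbf 1_{|Q|<1}f\|\ge e^{-1/\hbar}$ satisfies*
$$
\Delta:=\|\Pi_vf\|+\|\Pi_vKf\|\ \ge\ \exp\big[-C_0\,v\rho\log(e\rho/r)/\hbar\big]. \tag{13}
$$

*Proof.* We may assume $\Delta\le e^{-2/\hbar}$. Put $\mu=v\rho/\hbar$. In this proof $C$ denotes absolute constants. Powers of $1/\hbar$ and constants depending on $V$ are absorbed into $e^{\mu}$ by taking $\hbar$ small.

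The band-limited functions $f_1=(1-\Pi_v)f$ and $f_2=(1-\Pi_v)Kf$ are entire, with
$$
|f_i(z)|\le(v/\pi\hbar)^{1/2}e^{v|\mathrm{Im}\,z|/\hbar}.
$$
Since $|Kf|=|f|$, each has modulus at least $e^{-C\mu}$ at some point of $[-1,1]$.

Consider
$$
Z=f_1f_2'-f_1'f_2+\frac{i\epsilon}\hbar V'f_1f_2 .
$$
The exponential $K$, which is very large off the real axis, does not appear in $Z$. On the real axis put $h=f_2-Kf_1$. Then $\|h\|\le\Delta$ and
$$
Z=f_1h'-f_1'h+\frac{i\epsilon}\hbar V'f_1h .
$$
On $[-4\rho,4\rho]$ we have $\|h''\|=O(\hbar^{-2})$. The Gagliardo-Nirenberg inequality then gives $|h|+|h'|\le e^{C\mu}\Delta^{1/4}$ there, and the same bound follows for $Z$.

Multiply $Z$ by a fixed polynomial that cancels the poles of $V'$ in $|z|\le4\rho$. The product is holomorphic and bounded by $e^{C\mu}$ in that disc. In either half-disc, the real diameter has harmonic measure above $1/2$ at points with $|z|\le\rho$. The two-constants theorem thus yields
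$$
|Z|\le e^{C\mu}\Delta^{1/8}\quad\text{on the annulus}. \tag{14}
$$

Next we find a circle on which $f_1$ and $f_2$ are well controlled. By Jensen's formula, $f_i$ has at most $C\mu$ zeros $z_j$ in $|z|\le4\rho$. Write
$$
f_i=e^{\Phi}\prod_j\frac{z-z_j}{8\rho}.
$$
Each factor has modulus at least $1/2$ on $|z|=8\rho$, so $\mathrm{Re}\,\Phi\le C\mu$ by the maximum principle. Each has modulus at most $1$ on $|z|\le4\rho$, so $\mathrm{Re}\,\Phi\ge-C\mu$ at some point of $[-1,1]$. Harnack's inequality gives $|\mathrm{Re}\,\Phi|+\rho|\Phi'|\le C\mu$ for $|z|\le\rho$.

For each zero,
$$
\frac1r\int_r^{2r}\log\frac{8\rho}{\big|s-|z_j-z_0|\big|}\,ds\le C\log\frac{e\rho}r,\qquad
\frac1r\int_r^{2r}\oint_{|z-z_0|=s}\frac{|dz|}{|z-z_j|}\,ds\le4\pi ,
$$
and both integrands are positive. Sum over the zeros of $f_1$ and $f_2$, and apply Markov's inequality. We obtain one circle $|z-z_0|=s\in[r,2r]$ on which
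$$
|f_1f_2|\ge e^{-C\mu\log(e\rho/r)},\qquad \oint\Big(\Big|\frac{f_1'}{f_1}\Big|+\Big|\frac{f_2'}{f_2}\Big|\Big)|dz|\le C\mu. \tag{15}
$$

Finally, $i\epsilon V'/\hbar=f_1'/f_1-f_2'/f_2+Z/(f_1f_2)$. By (14) and (15),
$$
\frac\epsilon\hbar\oint|V'|\,|dz|\le C\mu+\Delta^{1/8}e^{C\mu\log(e\rho/r)} .
$$
If (13) failed and $C_0$ is large, the last term would be at most $1$. This contradicts (12). ∎

*Proof of Theorem 1.* Take $v$ as in Lemma 1, to be enlarged below, and put $A=\theta v^2$. Suppose that (2) fails. Note that $N\le L$.

Apply Lemma 1 to $u=K\psi$, for which $\chi_t=U^t\psi$. Apply it also to the complex conjugate $u=\bar\psi$, for which $K\chi_t=\overline{U^{-t}\psi}$. With $f=G\psi$, the two applications give
$$
\|\Pi_vf\|+\|\Pi_vKf\|\lesssim e^{-\theta v^2/4\hbar}.
$$
Also $\|f\|\le1$ and $\|\mathbf 1_{|Q|<1}f\|\ge e^{-1/\hbar}$. For small $\hbar$ this contradicts Lemma 2, provided we can arrange both (12) and
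$$
8C_0\,\rho\log(e\rho/r)\le\theta v. \tag{16}
$$
We take $L\ge L_0=\max(v,10\rho,D)$, so that $B$ is holomorphic with $|B'|\le1$ near $|z|\le4\rho$.

Suppose first that $W$ has a pole of order $k$ at $z_0$, and put $\rho=|z_0|+1$. For small $r$ the integral in (12) is at least a constant times $r^{-k}$. Thus (12) holds with $r=c_1(\epsilon/v)^{1/k}$ and $c_1$ small. Condition (16) then holds for $v=C\log(e/\epsilon)$ with $C$ large.

Suppose instead that $W$ is entire. By (W) it is not a polynomial, so it has nonzero Taylor coefficients $W_k$ with arbitrarily large $k\ge3$. Take $z_0=0$ and $\rho=2r=\theta v/(8C_0\log2e)$, which satisfies (16). By Cauchy's formula, the integral in (12) is at least $2\pi k|W_k|r^k-4\pi r$. Hence (12) holds for $v=C_k\epsilon^{-1/(k-2)}$ with $C_k$ large. ∎

The order $1/\hbar$ in the exponent of (2) cannot be improved. Suppose that $V$ is holomorphic with $|V'|\le D_1$ in a strip $|\mathrm{Im}\,z|\le d_1\le1/4$, and that $\epsilon LD_1\le1/4$. Take $\psi\propto e^{-Q^2/2\hbar}$, and apply (10) with $K$ in place of $k_t$ and $a=\pm d_1/L$. For $|t|\le L$ this gives
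$$
\|\mathbf 1_{|Q|>L}U^t\psi\|\le2e^{(-d_1+\epsilon Ld_1D_1+d_1^2)/\hbar}\le2e^{-d_1/2\hbar}.
$$
For small $\epsilon$, the allowed range of $L$ includes $A/\sqrt\epsilon\ll L\ll1/\epsilon$. There the leak in (2) is exponentially small, and yet exponentially larger than the instanton prediction.

We next derive the tail formula (6).

*Proof of Theorem 2.* Put $w_\hbar=i(e^{-i\hbar w}-1)/\hbar$, and let $j(\xi)=\int e^{-i\xi q}w_\hbar\psi\,dq$. The equation $U\psi=e^{-i\hbar\mathcal E}\psi$ reads $\hat\psi=-\mathcal Rj$, where
$$
\mathcal R(\xi)=\frac{i\hbar}{e^{i\hbar(\xi^2/2-\mathcal E)}-1}.
$$
The poles of $\mathcal R$ are $\pm\xi_m$, with $\xi_m^2=2\mathcal E+4\pi m/\hbar$ and $m\in\mathbb Z$. The residue at $\xi_m$ is $1/\xi_m$.

We keep $\mathcal E$ in a small disc about $-\gamma_n^2/2$ and write $s=\mathrm{Re}\,\xi$. Let $\mathcal C$ be the polygonal contour that is real for $|s|\le1$ and has $\mathrm{Im}\,\xi=\mp1$ for $\pm s\ge2$. For $m\ge1$ it passes below $\xi_m$ and above $-\xi_m$. Outgoing solutions, obtained by continuation from $\mathrm{Im}\,\mathcal E>0$, are given by
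$$
\psi(q)=-\frac1{2\pi}\int_{\mathcal C}e^{i\xi q}\,\mathcal Rj\,d\xi,\qquad
j(\xi)=-\frac1{2\pi}\int_{\mathcal C}\hat w_\hbar(\xi-\xi')\,\mathcal R(\xi')j(\xi')\,d\xi'. \tag{17}
$$
The second equation extends $j$ to an entire function.

We first estimate the two factors in its kernel. Put $\Lambda=2\sqrt{4\pi/\hbar}$. In general,
$$
|\mathcal R|\le C\hbar+\frac{C}{\mathrm{dist}(\xi^2/2-\mathcal E,\ 2\pi\mathbb Z/\hbar)} .
$$
On $\mathcal C$, for $|s|\ge2$, this distance is at least $|s|/2$. It is also at least a constant times $|s|\,\big||s|-\sqrt{4\pi m/\hbar}\big|$ for the nearest $m\ge0$. Hence, for fixed $S\ge2$,
$$
|\mathcal R|\le C\Big(\hbar+\frac1{1+|s|}\Big),\qquad \int_{S\le|s|\le\Lambda}|\mathcal R|\,ds\le\frac CS+o(1). \tag{18}
$$

For bounded $\mathrm{Im}\,\xi$, shifting the $q$ integral to $\mathrm{Im}\,q=\mp3d/4$ gives
$$
|\hat w_\hbar(\xi)|+\hbar^{-1}|\hat w_\hbar(\xi)-\hat w(\xi)|\le Ce^{-3d|s|/4}. \tag{19}
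$$
For $0\le s\le1/\hbar$, shift instead to $\mathrm{Im}\,q=-d'$. Evaluate the residue at $-id$ on a circle of radius proportional to $1/(1+s)$, on which $|w_\hbar-w|\le C\hbar(1+s)^2$. This gives
$$
e^{d\xi}\,\hat w_\hbar(\xi)=-2\pi ic+O\big(\hbar(1+s)\big)+O\big(e^{-(d'-d)s}\big). \tag{20}
$$
Using the pole at $id$ for negative $s$, we obtain $|\hat w_\hbar|\le Ce^{-d|s|}$ for all $|s|\le1/\hbar$.

Write the second equation in (17) as $j=T_\hbar(\mathcal E)j$, on continuous functions with the norm $\sup_{\mathcal C}e^{d|s|/2}|j|$. By (18) and (19), $T_\hbar$ converges in norm, uniformly in $\mathcal E$, to the compact operator $T_0$ built from $\hat w$ and $(\xi^2/2-\mathcal E)^{-1}$. In the disc, $1-T_0$ fails to be invertible only at $-\gamma_n^2/2$, where its kernel is spanned by $\widehat{wu_n}$.

We use the operator Rouché theorem [19]. It states that if a holomorphic Fredholm family $X$ on a disc is invertible on the boundary, and a holomorphic perturbation $Y$ has $\|X^{-1}Y\|<1$ there, then $X$ and $X+Y$ have equally many points of noninvertibility, counted with multiplicity. It provides $\mathcal E\to-\gamma_n^2/2$ and a nonzero solution $j$. By compactness we can normalize so that $j\to\widehat{wu_n}$. Then $-\mathcal Rj\to\hat u_n$, and $\psi\to u_n$ locally uniformly.

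To reach the exponentially small term, introduce the stronger weight
$$
\omega(s)=\exp\big[\tfrac d2|s|+\tfrac d2\min(|s|,\Lambda)\big],\qquad \mathcal M=\sup_{\mathcal C}\omega|j|<\infty .
$$
The weighted kernel $\omega(s)|\hat w_\hbar(\xi-\xi')|/\omega(s')$ is uniformly bounded. This follows from the bound after (20) if $|s-s'|\le1/\hbar$, and otherwise from (19), since then $\Lambda\le|s-s'|/2$. For $|s'|\ge\Lambda$, (19) bounds it more strongly by $Ce^{-d|s-s'|/4}$.

By (18), the region $|s'|>S$ therefore contributes at most $(C/S+o(1))\mathcal M$ to $\omega(s)|j(\xi)|$. The region $|s'|\le S$ contributes at most a constant depending on $S$. Choosing $S$ large shows that $\mathcal M$ stays bounded as $\hbar\to0$. It follows that $|j|\le C/\omega$ in every fixed horizontal strip. In the limit this gives $|\hat u_n|\le Ce^{-d|s|}/(1+s^2)$ on $\mathcal C$.

Now put $\xi=\xi_1$ in (17), use (20) on $|s'|\le S$, and let first $\hbar\to0$ and then $S\to\infty$. We find
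$$
e^{d\xi_1}j(\xi_1)\ \longrightarrow\ -ic\int_{\mathcal C}e^{d\xi'}\hat u_n(\xi')\,d\xi'=-2\pi i\,c\,u_n(-id). \tag{21}
$$

Finally, move the contour for $\psi$ up to the line $\mathrm{Im}\,\xi=\gamma_n+1$, on which $\mathcal R$ is uniformly bounded. The poles crossed are $i\gamma$ and $\xi_m$ with $m\ge1$. Hence
$$
\psi(q)=-\frac{j(i\gamma)}\gamma\,e^{-\gamma q}-i\sum_{m\ge1}\frac{j(\xi_m)}{\xi_m}\,e^{i\xi_mq}+O\big(e^{-(\gamma_n+1)q}\big).
$$
The first coefficient tends to $-\widehat{wu_n}(i\gamma_n)/\gamma_n=a_n$. For $q\le x/\sqrt\hbar$ the factors $e^{i\xi_mq}$ are uniformly bounded. The bound $|j|\le C/\omega$ then makes the sum over $m\ge2$ of order $e^{-1.4\,d|\xi_1|}$, which is negligible. Inserting (21) gives (6). ∎

Both results have a classical reading. The plateau wave in (6) has energy $E_n+2\pi\hbar/\epsilon$ to leading order, so it is a real flow above the barrier top. The proof of Theorem 1 shows that the leak crosses the barrier within $\lceil2L/v\rceil$ steps. This is much faster than motion along the separatrix, whose speed is $O(\sqrt\epsilon)$. In both cases the tail is carried outside the stable-unstable manifolds, in agreement with the Husimi plots of [6]. Theorem 1 does not, however, identify the dominant flow, and we do not expect its constant $A$ to be sharp.

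To summarize, we have proved that for analytic wells with long barriers the noninstanton regime survives the semiclassical limit at any fixed kick strength. The quenching of renormalized matrix elements must stop because a state cannot be free of fast components both before and after a kick. At fixed $\kappa$, we have obtained the instanton branch, the plateau and the transition point explicitly. The Hénon and standard maps have barriers no longer than their wells and lie outside these hypotheses. Treating them by this method would require a nearly sharp value of $A$, which remains open.
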